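\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LSI}{\mathrm{LSI}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{$\roman{enumi}.$}

\begin{document}

\title{Optimal rates of uniform convergence for granular media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the granular media equation with a convex interaction potential and no confinement. We prove that its solutions converge to equilibrium at a uniform exponential rate if and only if the potential grows at least quadratically. When the Hessian is at least $K$ outside a ball of radius $R$, as assumed by F.~Bolley, I.~Gentil and A.~Guillin, we obtain the rate $c\min(K,R^{-2})$ with $c$ universal, and this order is optimal in every dimension. Both results hold for the associated particle system, uniformly in the number of particles. They rest on a logarithmic Sobolev criterion for exchangeable log-concave measures which involves two particles only and no smallness condition.
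\end{abstract}

\section*{Introduction}

This paper deals with the speed of relaxation in the equation
\begin{equation}\label{eq}
\partial_t\mu_t=\Delta\mu_t+\nabla\cdot\big(\mu_t\,\nabla W*\mu_t\big),\qquad t>0,\ x\in\R^n,
\end{equation}
where $\mu_t$ is a probability measure and $W$ is even and convex, with $W(0)=0$. With $W(x)=|x|^3$ it describes the velocities in a heated homogeneous granular gas \cite{BCCP}. The center of mass is conserved, and we may place it at the origin. We ask for the best $\lambda=\lambda(W)$ such that all centered solutions approach a steady state $\mu_\infty$ in Wasserstein distance according to
\begin{equation}\label{rate}
W_2(\mu_t,\mu_\infty)\le e^{-\lambda t}\,W_2(\mu_0,\mu_\infty),\qquad t\ge0 .
\end{equation}

Uniformly convex potentials are treated in \cite{Mal,CMV03,CMV06}. For degenerate ones, the rates of \cite{CMV03,CMV06,CGM} are algebraic or depend on the initial datum. Bolley, Gentil and Guillin \cite[Th.~2.1]{BGG} proved that $\lambda>0$ as soon as
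\begin{equation}\label{KR}
\nabla^2W(x)\ge K>0\quad\text{for }|x|\ge R .
\end{equation}
Their constant involves the dimension and deteriorates with the supremum of the density of $\mu_\infty$, so it is not controlled by $K$ and $R$. Later, a coupling method gave a contraction in $W_1$ for small, possibly non convex, perturbations of a linear force \cite{DEGS}.

A stronger property is a logarithmic Sobolev inequality for the system of $N$ particles, uniform in $N$. For \eqref{eq} it is due to Malrieu \cite{Mal} when $W$ is uniformly convex. For confined systems it is known under a weak interaction condition \cite{GLWZ}, for energies convex along linear interpolations \cite{Wang}, and for classes of models in which the concave part of the energy can be coarse-grained \cite{BBD,Mon}. To our knowledge these results do not cover \eqref{KR}, nor even the cubic potential.

\medskip

Here we characterize the convex potentials having either property. Let
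\begin{equation}\label{kappa}
\kappa=\kappa(W)=\inf_{x\ne0}\frac{n+W(x)}{|x|^2},
\end{equation}
which is positive exactly when $\liminf_{|x|\to\infty}W(x)/|x|^2>0$. With a universal $c>0$, we prove that
$$
c\,\frac{\kappa}{n}\le\lambda\le400\,\kappa\quad\text{in general},\qquad\qquad \lambda\ge c\min(K,R^{-2})\quad\text{under \eqref{KR}}.
$$
Each of these three bounds is {\it attained up to a universal factor in every dimension}. The two lower bounds also hold for the decay of the free energy, and for the logarithmic Sobolev constant of $N$ particles for all $N\ge2$. No lower bound on the Hessian beyond convexity is needed for $\lambda>0$: for instance $W(x)=(\sum_kx_k^4)^2$ is allowed. For $W(x)=|x|^3$ we show that $\lambda$ is of exact order $n^{1/3}$.

The main tool is Theorem~\ref{pair}: an exchangeable, translation invariant, log-concave system satisfies a logarithmic Sobolev inequality as soon as two particles do when the others are frozen. Using symmetries to center a gradient along fibers is an idea from variance estimates, see \cite{Kla} and, for permutations, \cite{BC}. The point here is to make it work for the entropy. A recent preprint \cite{OAI} reduces the logarithmic Sobolev inequality for log-concave measures to subgaussian bounds on linear forms; we do not rely on it.

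\smallskip

Section~\ref{sec1} fixes the framework and passes from the particles to the equation. Section~\ref{sec2} contains the main theorem, the two-particle criterion and the lower bounds. Upper bounds and examples are given in Section~\ref{sec3}.

\section{Free energy and particles}\label{sec1}

Throughout, $W$ is $\mathcal C^2$, even and convex, with $W(0)=0$. As in \cite{BGG}, it satisfies the doubling condition $W(x+y)\le C_W(1+W(x)+W(y))$. Thus $W\ge0$, and $W$ and $\nabla W$ grow at most polynomially. The letters $c,C$ denote positive universal constants, which may change from line to line.

Solutions are understood as gradient flows, in the space $P_2(\R^n)$ of probability measures with a second moment, of the free energy
$$
F(\mu)=\int\mu\log\mu\,dx+\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y).
$$
It is lower semicontinuous and displacement convex. Let $|\partial F|$ be its metric slope. By \cite[Ths.~2.4.15, 11.2.1 and 11.2.8]{AGS}, each $\mu_0\in P_2(\R^n)$ gives a unique solution, and for every $\sigma$ of finite free energy and a.e.\ $t$,
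\begin{gather}
\frac12\frac{d}{dt}W_2^2(\mu_t,\sigma)\le F(\sigma)-F(\mu_t),\qquad
F(\mu_t)-F(\sigma)\le|\partial F|(\mu_t)\,W_2(\mu_t,\sigma),\label{evi}\\
F(\mu_0)-F(\mu_t)=\int_0^t|\partial F|^2(\mu_s)\,ds\ge\frac1t\,W_2^2(\mu_0,\mu_t),\label{energy}
\end{gather}
the last line holding for all $t>0$. We define $\lambda(W)$ as the supremum of the positive rates for which \eqref{rate} holds for some centered $\mu_\infty\in P_2(\R^n)$ and all centered solutions, and as $0$ if there is none.

For $\nu=f\pi$ let $H(\nu|\pi)=\int\log f\,d\nu$ and $I(\nu|\pi)=\int|\nabla\log f|^2d\nu$. We say that $\pi$ satisfies $\LSI(\rho)$ if $2\rho\,H(\nu|\pi)\le I(\nu|\pi)$ for all $\nu$. It suffices to check this for smooth positive $f$ which are constant outside a compact set. Besides tensorization and the Bakry--\'Emery criterion \cite{BGL}, we use four known facts. In the first three, $\pi$ is a log-concave probability density on a Euclidean space.

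\begin{itemize}
\item $\LSI(\rho)$ implies the Poincar\'e inequality with spectral gap $\rho$, and by \cite{OV}
\begin{equation}\label{ov}
W_2^2(\nu,\pi)\le\frac2\rho H(\nu|\pi)\le\frac1{\rho^2}I(\nu|\pi).
\end{equation}

\item For $\nu,\nu'$ in $P_2$ of finite entropy, the HWI inequality \cite{OV}, \cite[Cor.~20.13]{Vil} reads
\begin{equation}\label{hwi}
H(\nu|\pi)-H(\nu'|\pi)\le W_2(\nu,\nu')\sqrt{I(\nu|\pi)} .
\end{equation}

\item Let $A_r^c$ be the set of points at distance at least $r$ from $A$. If
\begin{equation}\label{conc}
\pi(A_r^c)\le5\,e^{-r^2/s^2}\quad\text{for all }r>0\text{ and all $A$ with }\pi(A)\ge\tfrac12,
\end{equation}
then $\pi$ satisfies $\LSI(c/s^2)$. Indeed \eqref{conc} gives Gaussian isoperimetry by E.~Milman's theorem \cite[Th.~1.1]{Mil}, which in turn gives the logarithmic Sobolev inequality \cite[Lem.~3.3]{Bob}.

\item For the random walk on the symmetric group $S_N$ in which each transposition is applied at rate $1/N$, the entropy relative to the uniform law is contracted by $e^{-c_0t}$ in time $t$, with $c_0>0$ universal \cite{GQ,Goel}.
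\end{itemize}

Following \cite{Mal}, we look at $N\ge2$ particles from their center of mass. Their equilibrium $m_N$ is the probability measure on $E_N=\{x\in(\R^n)^N;\ \sum_ix_i=0\}$ with density proportional to $e^{-\Phi_N}$, where
$$
\Phi_N(x)=\frac1N\sum_{i<j}W(x_i-x_j).
$$
Let $\rho_N$ be the best logarithmic Sobolev constant of $m_N$, with $\rho_N=0$ if $e^{-\Phi_N}$ is not integrable, and let $\rho_*=\inf_{N\ge2}\rho_N$. That uniform inequalities pass to the mean field limit is a known principle \cite{Mal,GLWZ,DGPS}. We need the following version.

\begin{prop}\label{limit}
Assume that $\kappa>0$ and that $\rho_N\ge\rho>0$ for all large $N$. Then \eqref{eq} has a unique centered stationary solution $\mu_\infty\in P_2(\R^n)$, and all centered solutions satisfy
\begin{equation}\label{decay}
W_2(\mu_t,\mu_\infty)\le e^{-\rho t/2}\,W_2(\mu_0,\mu_\infty),\qquad
F(\mu_t)-F(\mu_\infty)\le e^{-\rho t/2}\big(F(\mu_0)-F(\mu_\infty)\big).
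\end{equation}
\end{prop}

\begin{proof}
Since $W$ is convex and $W\ge\kappa|x|^2-n$, the free energy has a centered minimizer $\mu=\mu_\infty$, which satisfies $\mu=Z^{-1}e^{-W*\mu}$ (see \cite[Prop.~A.1]{BGG}). By Jensen's inequality $W*\mu\ge W$, so $\mu$ has moments of all orders.

Let $\bar x=N^{-1}\sum_ix_i$ and let $\hat m_N\propto\exp(-\Phi_N-\rho N|\bar x|^2/2)$ on $(\R^n)^N$. This is the product of $m_N$ and a Gaussian measure of variance $1/\rho$ on $E_N^\perp$, so it satisfies $\LSI(\rho)$. For a centered $\nu\in P_2(\R^n)$ of finite free energy, a direct computation gives
$$
H(\nu^{\otimes N}|\hat m_N)-H(\mu^{\otimes N}|\hat m_N)=N\big(F(\nu)-F(\mu)\big)+O(1),\qquad N\to\infty .
$$
The gradient in $x_i$ of $\log(d\mu^{\otimes N}/d\hat m_N)$ is
$$
\frac1N\sum_{j\ne i}\big[\nabla W(x_i-x_j)-\nabla W*\mu(x_i)\big]-\frac1N\nabla W*\mu(x_i)+\rho\bar x .
$$
Under $\mu^{\otimes N}$ and given $x_i$, the brackets are independent and centered. Hence each of the three terms has second moment $O(1/N)$. So $I(\mu^{\otimes N}|\hat m_N)=O(1)$, and then $H(\mu^{\otimes N}|\hat m_N)=O(1)$. By \eqref{ov} and the triangle inequality,
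$$
\sqrt N\,W_2(\nu,\mu)=W_2(\nu^{\otimes N},\mu^{\otimes N})\le\Big(\frac{2N}\rho\big(F(\nu)-F(\mu)\big)+O(1)\Big)^{1/2}+O(1).
$$
In the limit, $\frac\rho2W_2^2(\nu,\mu)\le F(\nu)-F(\mu)$. With the first inequality in \eqref{evi}, this gives the decay of the distance, hence uniqueness. With the second one it gives $|\partial F|^2(\mu_t)\ge\frac\rho2(F(\mu_t)-F(\mu))$, and the decay of $F$ follows from \eqref{energy}.
\end{proof}

\section{Influence of the growth of the potential}\label{sec2}

\begin{thm}\label{main}
There is a universal constant $c>0$ such that the following holds for all $n\ge1$ and all potentials $W$ as in Section~\ref{sec1}.
\begin{enumerate}
\item With $\kappa$ given by \eqref{kappa},
$$
c\,\frac\kappa n\le\frac{\rho_*}2\le\lambda\le400\,\kappa .
$$
\item If $\nabla^2W(x)\ge K>0$ for $|x|\ge R$, then
$$
\lambda\ge\frac{\rho_*}2\ge c\min(K,R^{-2}).
$$
\item If $\kappa>0$, there is a unique centered stationary solution in $P_2(\R^n)$, and \eqref{decay} holds with $\rho=\rho_*$. If $\kappa=0$, there are no $T>0$ and centered $\mu_\infty\in P_2(\R^n)$ such that
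\begin{equation}\label{half}
W_2(\mu_T,\mu_\infty)\le\tfrac12\,W_2(\mu_0,\mu_\infty)\quad\text{for all centered solutions.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The lower bounds on $\rho_*$ are Propositions~\ref{hess} and~\ref{growth} below. The upper bound on $\lambda$ and the last assertion come from Proposition~\ref{upper}. When $\kappa>0$, which is the case under \eqref{KR}, the rest is Proposition~\ref{limit}.

It remains to see that $\rho_*=0$ when $\kappa=0$. Up to a dilation, $m_2$ is the centered measure proportional to $e^{-W/2}$ on $\R^n$. If $\rho_2>0$, apply \eqref{ov} to this measure and to the uniform law on the ball of center $x/2$ and radius $1/2$. The distance is at least $|x|/2$, and by convexity the entropy is at most $W(x)/4$ plus a constant independent of $x$. Hence $\kappa>0$.
\end{proof}

\subsection{From two particles to $N$ particles}

\begin{thm}\label{pair}
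Let $N\ge3$ and let $\Phi$ be a $\mathcal C^\infty$ convex function on $(\R^n)^N$, invariant under permutations and common translations of the $x_i$, with $e^{-\Phi}$ integrable on $E_N$. Assume that for all $x_3,\dots,x_N$ the probability measure on $\R^{2n}$ proportional to $e^{-\Phi(x)}dx_1dx_2$ satisfies $\LSI(\rho)$. Then the probability measure $m\propto e^{-\Phi}$ on $E_N$ satisfies $\LSI(c\rho)$.
\end{thm}

We use two lemmas, proved in the appendix. We write $\|\cdot\|_\nu$ for the norm in $L^2(\nu)$, matrices being measured in Hilbert--Schmidt norm. For an $L$-Lipschitz vector valued map $g$,
\begin{equation}\label{lip}
\big|\,\|g\|_\nu-\|g\|_{\nu'}\big|\le L\,W_2(\nu,\nu').
\end{equation}
The first lemma is a form of the classical regularity of Kantorovich potentials at the middle of a geodesic.

\begin{lem}\label{dual}
Let $\nu,\nu'\in P_2$ on a Euclidean space and $d=W_2(\nu,\nu')$. There is a $\mathcal C^1$ function $\psi$ with $2$-Lipschitz gradient such that
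$$
\int\psi\,d\nu-\int\psi\,d\nu'\ge\frac{d^2}2,\qquad\|\nabla\psi\|_\nu\le2d .
$$
If $\nu$ and $\nu'$ are invariant under a finite group of isometries, $\psi$ can be taken invariant.
\end{lem}

The second one replaces the Poincar\'e inequality for a measure $\nu$ of which only the Fisher information is known.

\begin{lem}\label{resolvent}
Let $\pi=e^{-\Psi}$ on $\R^k$ satisfy $\LSI(1)$, with $\Psi$ smooth and convex. Let $\nu=f\pi$ be a probability measure, with $\log f$ bounded and Lipschitz. Let $u,w:\R^k\to\R^n$, where $u\in H^1(\pi)$ and $w$ is $L$-Lipschitz with $\int w\,d\pi=0$. Then, for $0<a\le1$ and $b=L\sqrt{I(\nu|\pi)}/a$,
$$
\int u\cdot w\,d\nu\le\big(a\|u\|_\nu+\|\nabla u\|_\nu\big)\big(\|w\|_\nu+2b\big)+b\,\|u\|_\nu .
$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{pair}]
By dilation we assume $\rho=1$. We extend functions on $E_N$ to translation invariant functions on $(\R^n)^N$, so that their gradients $(\nabla_1g,\dots,\nabla_Ng)$ lie in $E_N$.

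Fix $i<j$ and identify $E_N$ with the quotient of $(\R^n)^N$ by translations. Since $N\ge3$, this quotient is a disjoint union of parallel copies of $\R^{2n}$, along which only $(x_i,x_j)$ varies. We call them fibers. The conditional law of $m$ on each fiber satisfies $\LSI(1)$ by assumption, and is invariant under the exchange $\tau_{ij}$ of $x_i$ and $x_j$. Let $\nabla_{ij}=(\nabla_i,\nabla_j)$ be the gradient along the fibers. For a function $g$ and for $p,q\in E_N$,
\begin{equation}\label{sums}
\frac1N\sum_{i<j}|\nabla_{ij}g|^2\le|\nabla g|^2,\qquad\frac1N\sum_{i<j}(p_i-p_j)\cdot(q_i-q_j)=p\cdot q .
\end{equation}

{\bf 1.} Let first $\nu=fm$, with $\log f$ smooth, bounded, Lipschitz and symmetric. Set $u=\nabla\log f$, $I=\|u\|_\nu^2$ and $D=\|\nabla u\|_\nu^2$, and assume $D<\infty$. We claim that, for symmetric $\psi$ with $2$-Lipschitz gradient and $0<a\le1$,
\begin{equation}\label{key}
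\int u\cdot\nabla\psi\,d\nu\le\big(a\sqrt I+\sqrt{2D}\big)\Big(\|\nabla\psi\|_\nu+\frac{6\sqrt I}a\Big)+\frac{3I}a .
\end{equation}
Indeed $\nabla_i\psi-\nabla_j\psi$ is $3$-Lipschitz. It changes sign under $\tau_{ij}$, so it has mean zero for the conditional law of $m$ on each fiber. We apply Lemma~\ref{resolvent} on each fiber to this map, to $u_i-u_j$ and to the conditional law of $\nu$. We then average over the fibers with respect to $\nu$, sum over $i<j$ with weight $1/N$, and use the Cauchy--Schwarz inequality on each product. The claim follows from \eqref{sums} and from
$$
\frac1N\sum_{i<j}|\nabla_{ij}(u_i-u_j)|^2\le\frac2N\sum_{i<j}\big(|\nabla_iu_i|^2+|\nabla_ju_j|^2+|\nabla_iu_j|^2+|\nabla_ju_i|^2\big)\le2|\nabla u|^2 .
$$

{\bf 2.} We now prove the logarithmic Sobolev inequality for symmetric $f$. Let $f_t=e^{t\mathcal L}f$, where $\mathcal L=\Delta-\nabla\Phi\cdot\nabla$ on $E_N$, and define $\nu_t,u_t,I_t,D_t$ accordingly. As $\Phi$ is convex, the semigroup is conservative and preserves bounds and Lipschitz constants. So $\log f_t$ remains smooth, bounded, Lipschitz and symmetric. Bochner's formula gives
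$$
(\partial_t-\mathcal L)(f_t|u_t|^2)\le-2f_t|\nabla u_t|^2 .
$$
Since $f_t|u_t|^2$ is bounded, It\^o's formula along the stationary diffusion, with localization, yields
\begin{equation}\label{bochner}
I_t+2\int_s^tD_r\,dr\le I_s,\qquad s\le t .
\end{equation}
We also have the standard relations $H(\nu_s|m)=\int_s^\infty I_r\,dr$ and $W_2(\nu_s,\nu_t)\le\int_s^t\sqrt{I_r}\,dr$.

Fix $T\ge1$ and let $d=W_2(\nu_0,\nu_T)\le T\sqrt{I_0}$. Let $\psi$ be the symmetric function given by Lemma~\ref{dual} for $(\nu_0,\nu_T)$. By \eqref{lip}, $\|\nabla\psi\|_{\nu_t}\le4T\sqrt{I_0}$ for $t\le T$. By \eqref{bochner}, $\int_0^T\sqrt{2D_t}\,dt\le\sqrt{TI_0}$. Hence \eqref{key} with $a=T^{-1/2}$ gives
$$
\frac{d^2}2\le\int_0^T\!\!\int u_t\cdot\nabla\psi\,d\nu_t\,dt\le\Big[2\sqrt T\,\big(4T+6\sqrt T\big)+3T^{3/2}\Big]I_0\le23\,T^{3/2}I_0 .
$$
On the other hand, by the monotonicity of $I_t$ and \eqref{hwi},
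$$
T\,I_T\le H(\nu_0|m)-H(\nu_T|m)\le d\sqrt{I_0}\le7\,T^{3/4}I_0 .
$$
For $T=14^4$ we get $I_T\le I_0/2$. Repeating the argument on each interval $[kT,(k+1)T]$, we obtain $H(\nu|m)\le2T\,I(\nu|m)$.

\smallskip

{\bf 3.} Let finally $\nu=fm$, with $f$ smooth, positive and constant outside a compact set, but not necessarily symmetric. Put $I=I(\nu|m)$ and let $\bar\nu$ be the average of $\nu$ over all permutations. In this step $\nu_t=f_tm$ denotes the solution of
$$
\partial_tf_t=\frac1N\sum_{i<j}(f_t\circ\tau_{ij}-f_t),\qquad f_0=f .
$$
Both $\nu_t$ and $\bar\nu$ are averages of permutations of $\nu$, so by convexity their Fisher informations are at most $I$.

Let us bound $d_*=\sup_{s\le1}W_2(\nu,\nu_s)$, which is finite. Fix $s\le1$ and take $\psi$ from Lemma~\ref{dual} for $(\nu,\nu_s)$. By \eqref{lip}, $\|\nabla\psi\|_{\nu_t}\le4d_*$ for $t\le1$. Let $\sigma$ and $\pi$ be the conditional laws of $\nu_t$ and $m$ on a fiber. Since $\tau_{ij}$ is an isometry preserving $\pi$, \eqref{ov} gives $W_2(\sigma,\tau_{ij}\#\sigma)\le2\sqrt{I(\sigma|\pi)}$. On the fiber we have $\psi(p)-\psi(q)\le\nabla_{ij}\psi(p)\cdot(p-q)+|p-q|^2$. Integrating this against an optimal coupling gives
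$$
\int(\psi-\psi\circ\tau_{ij})\,d\sigma\le2\|\nabla_{ij}\psi\|_\sigma\sqrt{I(\sigma|\pi)}+4I(\sigma|\pi).
$$
We average over fibers and pairs with \eqref{sums}, and integrate in time:
$$
\frac12W_2^2(\nu,\nu_s)\le\int_0^s\frac1N\sum_{i<j}\int(\psi-\psi\circ\tau_{ij})\,d\nu_t\,dt\le8d_*\sqrt I+4I .
$$
Taking the supremum over $s$, we find $d_*\le17\sqrt I$.

Now $H(\nu_t|m)=H(\nu_t|\bar\nu)+H(\bar\nu|m)$. Moreover $H(\nu_t|\bar\nu)$ is the $m$-average over $x$ of the entropy of the function $\tau\mapsto f_t(\tau x)$ on $S_N$, and this function evolves by random transpositions. Hence $H(\nu_1|\bar\nu)\le e^{-c_0}H(\nu|\bar\nu)$, and by \eqref{hwi}
$$
(1-e^{-c_0})\,H(\nu|\bar\nu)\le H(\nu|m)-H(\nu_1|m)\le17\,I .
$$
Since $H(\bar\nu|m)\le2T\,I$ by step {\bf 2}, we conclude that $H(\nu|m)\le C\,I$.
\end{proof}

In the two applications below we may assume that $W$ is $\mathcal C^\infty$. Indeed, let $\eta_\varepsilon$ be an even mollifier supported in the ball of radius $\varepsilon$, and let $W_\varepsilon=W*\eta_\varepsilon-W*\eta_\varepsilon(0)$. By Jensen's inequality $W_\varepsilon\ge W-o(1)$ uniformly. So $\liminf\kappa(W_\varepsilon)\ge\kappa(W)$, and if $\kappa(W)>0$ the measures $m_N$ converge in total variation by dominated convergence. Condition \eqref{KR} is preserved with $R+\varepsilon$, and logarithmic Sobolev inequalities pass to the limit.

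\subsection{Uniform convexity at infinity}

\begin{prop}\label{hess}
Under \eqref{KR}, $\rho_N\ge c\min(K,R^{-2})$ for all $N\ge2$.
\end{prop}

\begin{proof}
Let $N\ge3$ and fix $x_3,\dots,x_N$. The conditional law $\pi$ of $(x,y)=(x_1,x_2)$ has potential
\begin{equation}\label{fiber}
\Psi(x,y)=V(x)+V(y)+\frac1NW(x-y),\qquad V(x)=\frac1N\sum_{k\ge3}W(x-x_k).
\end{equation}
There is a ball of radius $2R$ outside which $\nabla^2V\ge K/6$. Indeed, suppose that some open ball $B(x_0,R)$ contains half of the $N-2$ points. Then these points are at distance at least $R$ from any $x\notin B(x_0,2R)$. If there is no such ball, every $x$ is at distance at least $R$ from half of the points. In both cases we conclude by $(N-2)/(2N)\ge1/6$.

A segment $[x,x']$, of length $\ell$ and direction $\theta$, meets this ball along a length at most $4R$. Therefore
\begin{equation}\label{mid}
V(x)+V(x')-2V\Big(\frac{x+x'}2\Big)=\int_0^\ell\min(t,\ell-t)\,\nabla^2V(x+t\theta)\theta\cdot\theta\,dt
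\end{equation}
is at least $\frac K6(\ell^2/4-2R\ell)\ge\frac K6(\ell^2/8-8R^2)$. Hence $\Psi(p)+\Psi(q)-2\Psi(\frac{p+q}2)\ge Kr^2/96$ whenever $|p-q|\ge r\ge16R$. By the Pr\'ekopa--Leindler inequality, $\pi(A)\,\pi(A_r^c)\le e^{-Kr^2/96}$ for such $r$. So \eqref{conc} holds with $s^2=256R^2+96/K$, and Theorem~\ref{pair} applies.

For $N=2$, the same midpoint estimate applies directly to the potential $W/2$.
\end{proof}

\subsection{Quadratic growth}

\begin{prop}\label{growth}
For all $N\ge2$, $\rho_N\ge c\,\kappa/n$.
\end{prop}

Growth alone controls the conditional laws only when the frozen particles have moderate energy. We therefore add convexity where the energy is large, and remove it afterwards by concentration.

\begin{proof}
We may assume $\kappa>0$. Replacing $W$ by $W(a\,\cdot)$ multiplies $\kappa$ and $\rho_N$ by $a^2$. So we assume $\kappa=n$, which gives $W(x)\ge n(|x|^2-1)$, and we prove that $\rho_N\ge c$.

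\smallskip

{\bf 1.} We start with a variant of a criterion of Bobkov \cite{Bob}. Let $\pi\propto e^{-\Psi}$ on $\R^k$, where $\Psi$ is convex and $\Psi(x)-\Psi(0)\ge\alpha|x|^2-\beta$ with $\alpha>0$ and $\beta\ge0$. Then
\begin{equation}\label{bobkov}
\int e^{(\Psi-\Psi(0))/2}\,d\pi\le2^k\qquad\text{and}\qquad\pi\text{ satisfies }\LSI\Big(\frac{c\,\alpha}{k+\beta}\Big).
\end{equation}
The first bound follows from $\Psi(x/2)\le(\Psi(x)+\Psi(0))/2$ and a change of variables. It gives $\pi(|x|\ge r)\le e^{-\alpha r^2/4}<1/2$ for $r\ge r_0=2\sqrt{(k+\beta)/\alpha}$. A set $A$ of measure at least $1/2$ thus meets $B(0,r_0)$, and $A_r^c\subset\{|x|\ge r/2\}$ for $r\ge2r_0$. Hence \eqref{conc} holds with $s=2r_0$, which proves \eqref{bobkov}.

Applied to $W/2$, this settles the case $N=2$. From now on $N\ge3$.

\smallskip

{\bf 2.} Let $\widetilde W(x)=W(x)+n|x|^2$ and $G(x)=\frac1N\sum_{i<j}\widetilde W(x_i-x_j)$, so that $G=\Phi_N+n|x|^2$ on $E_N$. Let $M=16nN$. Choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,M]$ and $\chi'=1$ on $[M+1,\infty)$. We show that $\widetilde\Phi=\Phi_N+\chi(G)$ satisfies the assumption of Theorem~\ref{pair} with $\rho=c$.

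Fix $x_3,\dots,x_N$, with $\sum_{k\ge3}x_k=0$ by translation invariance, and view all functions as functions of $(x,y)=(x_1,x_2)$. Let $G^0$ and $\Phi^0$ be the parts of $G$ and $\Phi_N$ which involve only frozen particles. Note that $G\ge G^0$.

If $G^0\ge M+1$, then $\widetilde\Phi=\Phi_N+G$ up to a constant. Its Hessian in $(x,y)$ is at least $2n(N-2)/N\ge2/3$, and the Bakry--\'Emery criterion applies.

If $G^0<M+1$, then by Jensen's inequality
$$
\sum_{k\ge3}\widetilde W(x_k)\le\frac1{N-2}\sum_{k,l\ge3}\widetilde W(x_k-x_l)=\frac{2N}{N-2}\,G^0\le102\,nN .
$$
Hence $\Phi_N(0,0)-\Phi^0\le G(0,0)-G^0\le204\,n$. As $\chi$ is nondecreasing and $1$-Lipschitz,
$$
\chi(G(x,y))\ge\chi(G^0)\ge\chi(G(0,0))-204\,n .
$$
By Jensen's inequality again, $\Phi_N(x,y)-\Phi^0\ge\frac13(W(x)+W(y))$. Altogether
$$
\widetilde\Phi(x,y)-\widetilde\Phi(0,0)\ge\frac n3\big(|x|^2+|y|^2\big)-409\,n,
$$
and \eqref{bobkov} with $k=2n$ gives $\LSI(c)$.

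By Theorem~\ref{pair}, the probability measure $\widetilde m\propto e^{-\widetilde\Phi}$ on $E_N$ satisfies $\LSI(c)$.

\smallskip

{\bf 3.} We return to $m=m_N$. On $E_N$ we have $\Phi_N\ge n|x|^2-nN/2$, so $G\le2\Phi_N+nN/2$. The first bound in \eqref{bobkov} then gives $\int e^{G/4}dm\le e^{nN}$, whence
\begin{equation}\label{tail}
m(G\ge t)\le e^{nN-t/4}.
\end{equation}
In particular $\Omega=\{G\le M\}$ satisfies $m(\Omega^c)\le e^{-3nN}\le1/4$. Moreover $\widetilde m\ge m$ on $\Omega$.

Let $m(A)\ge1/2$, so that $\widetilde m(A)\ge m(A\cap\Omega)\ge1/4$. Applying \eqref{ov} to $\widetilde m$ conditioned on $A$ and on $A_r^c$ (Marton's argument) gives $\widetilde m(A)\,\widetilde m(A_r^c)\le e^{-cr^2}$. For $r\le8\sqrt N$ we deduce
$$
m(A_r^c)\le\widetilde m(A_r^c)+m(\Omega^c)\le4e^{-cr^2}+e^{-3r^2/64}.
$$
For $r\ge8\sqrt N$ we use that $A$ meets $\Omega\subset\{|x|\le4\sqrt N\}$. Then $A_r^c\subset\{|x|\ge r/2\}\subset\{G\ge nr^2/4\}$, and $m(A_r^c)\le e^{-3r^2/64}$ by \eqref{tail}. Thus $m$ satisfies \eqref{conc} with a universal $s$, which concludes the proof.
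\end{proof}

\section{Upper bounds and examples}\label{sec3}

Upper bounds come from splitting the steady state into two shrunken copies.

\begin{prop}\label{upper}
If \eqref{half} holds for some $T>0$ and some centered $\mu_\infty\in P_2(\R^n)$, then $\kappa\ge1/(576\,T)$. In particular $\lambda\le400\,\kappa$.
\end{prop}

\begin{proof}
{\bf 1.} By iteration, $\mu_{kT}\to\mu_\infty$ for every centered solution. As $F$ is lower semicontinuous and nonincreasing along the flow, $\mu_\infty$ minimizes $F$. Moreover $W_2(\mu_0,\mu_\infty)\le2W_2(\mu_0,\mu_T)$ by \eqref{half}. So \eqref{energy} gives, for all centered $\nu$,
\begin{equation}\label{tal}
W_2^2(\nu,\mu_\infty)\le4T\big(F(\nu)-F(\mu_\infty)\big).
\end{equation}

{\bf 2.} Let $X,X'$ have law $\mu_\infty$ and let $\epsilon,\epsilon'$ be uniform signs, all independent. Let $P$ be an orthogonal projection of rank $k$. For $x$ in its range, let $\nu_x$ be the law of $X-PX/2+\epsilon x/4$, which is centered. Put $Z=X-X'$ and $Y=(\epsilon-\epsilon')x/2\in\{0,\pm x\}$. By convexity and scaling of the entropy,
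\begin{equation}\label{excess}
F(\nu_x)-F(\mu_\infty)\le k\log2+\frac12\,\E\Big[W\Big(\frac Z2+\frac{Z-PZ+Y}2\Big)-W(Z)\Big].
\end{equation}
With $s^2=\E|PX|^2$, \eqref{lip} gives $W_2(\nu_0,\mu_\infty)\ge s/2$ and $W_2(\nu_x,\mu_\infty)\ge|x|/4-s$. Hence, by \eqref{tal},
\begin{equation}\label{test}
|x|^2\le576\,T\,\big(\max\{F(\nu_0),F(\nu_x)\}-F(\mu_\infty)\big).
\end{equation}

{\bf 3.} Take for $P$ the identity. By convexity of $W$, \eqref{excess} becomes
\begin{equation}\label{virial}
0\le F(\nu_x)-F(\mu_\infty)\le n\log2+\frac18W(x)-\frac14\E W(Z).
\end{equation}
Then \eqref{test} gives $|x|^2\le576\,T(n+W(x))$ for all $x$. Finally, \eqref{rate} implies \eqref{half} with $T=(\log2)/\lambda$, and $576\log2\le400$.
\end{proof}

For $W(x)=K|x|^2/2$ we have $\kappa=K/2$, so $\lambda\le200K$, while $\lambda\ge K$ by uniform convexity \cite{CMV06}. The upper bound in Theorem~\ref{main} is therefore of optimal order, and so is the term $K$ in $ii$. A single family of potentials accounts for both $R^{-2}$ and $\kappa/n$.

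\begin{prop}\label{sharp}
For all $n\ge1$ and $K,R>0$ there is a potential $W$ satisfying \eqref{KR} such that
$$
\lambda\le\frac{1600}{R^2}\le6400\,\frac\kappa n .
$$
\end{prop}

\begin{proof}
Let $P$ be the projection on the first axis, let $A\ge\max(2K/R,\,n/R^3)$, and set
$$
W(x)=A\,(|x|-R/2)_+^3+3nA\,|x-Px|^3 .
$$
This potential satisfies the assumptions of Section~\ref{sec1}. For $|x|\ge R$, the Hessian of its first term is at least $3AR/4\ge K$. Since $1+(t-1/2)_+^3\ge t^2/4$ for $t\ge0$, we also have $\kappa\ge n/(4R^2)$.

Assume \eqref{half} and keep the notation of the previous proof. By \eqref{virial} at $x=0$ we have $\E W(Z)\le3n$, so $A\,\E|Z-PZ|^3\le1$. Let $x$ be on the first axis with $|x|\le R/2$. The second term of $W$ cancels in \eqref{excess}. By convexity of the first one,
$$
F(\nu_x)-F(\mu_\infty)\le\log2+\frac A4\,\E\big(|Z-PZ+Y|-R/2\big)_+^3\le\log2+\frac14\le1 .
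$$
Then \eqref{test} gives $R^2/4\le576\,T$, and hence $\lambda\le1600/R^2$.
\end{proof}

\begin{rem}
Let $n\ge2$ and $A\to\infty$ in this example. The law of $Z$ concentrates on a segment, so the supremum of the density of $\mu_\infty$ tends to infinity. The rate provided by \cite[Prop.~2.2]{BGG} then tends to $0$, whereas the true rate stays above $c\min(K,R^{-2})$.
\end{rem}

For an individual potential, Theorem~\ref{main} determines $\lambda$ only within a factor $Cn$. By the examples above, no estimate in terms of $\kappa$ and $n$ alone can do better, and we do not have an explicit dimension-free equivalent of $\lambda(W)$ valid for all $W$. Theorem~\ref{pair} does close the gap for the potential of \cite{BCCP}.

\begin{prop}
For $W(x)=|x|^3$ on $\R^n$, one has $c\,n^{1/3}\le\lambda\le C\,n^{1/3}$.
\end{prop}

\begin{proof}
The upper bound follows from $\kappa=3(n/4)^{1/3}$. For the lower bound, let $\ell=\delta n^{1/3}$, with a small universal $\delta$ to be chosen, and mollify $W$ at a scale $\varepsilon\le\ell$. Then $\nabla^2W(x)\ge3|x|$ and $\Delta W(x)\le6n(|x|+\ell)$. By Theorem~\ref{pair} and Proposition~\ref{limit}, it suffices to prove $\LSI(c\ell)$ for the measures $\pi$ with potential \eqref{fiber}.

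Let $h(x)$ be the average of $|x-x_k|$ over $k\ge3$. It is $1$-Lipschitz and satisfies $|x-y|\le h(x)+h(y)$. Moreover
$$
\nabla^2V(x)\ge h(x),\qquad\Delta_x\Psi(x,y)\le6n\big(2h(x)+h(y)+\ell\big).
$$

Suppose that $\pi(h(x)\le\ell)\ge1/8$, and pick $x_0$ with $h(x_0)\le\ell$. Then $\pi(|x-x_0|\le2\ell)\ge1/8$. Any log-concave vector $\xi$ satisfies $\mathbb P\big(|\xi|\le t(\E|\xi|^2)^{1/2}\big)\le Ct$, see \cite{Lat}. So $\int|x-x_0|^2d\pi\le C\ell^2$, and $\int h(y)\,d\pi=\int h(x)\,d\pi\le C\ell$. By integration by parts and the Cauchy--Schwarz inequality,
$$
n^2=\Big(\int(x-x_0)\cdot\nabla_x\Psi\,d\pi\Big)^2\le\int|x-x_0|^2d\pi\int\Delta_x\Psi\,d\pi\le Cn\ell^3=C\delta^3n^2 .
$$
We choose $\delta$ so that this is impossible.

Any set $A$ with $\pi(A)\ge1/2$ thus has a subset of measure at least $1/4$ on which $h(x)$ and $h(y)$ exceed $\ell$. For all vectors $p,q$ we have $\int_0^1\min(t,1-t)\,|p+tq|\,dt\ge c|p|$, as one sees by projecting on $p$. So \eqref{mid} is at least $c\,h(x)|x-x'|^2$. The Pr\'ekopa--Leindler inequality, applied to this subset and to $A_r^c$, gives $\pi(A_r^c)\le4e^{-c\ell r^2}$. This is \eqref{conc} with $s^2=C/\ell$.
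\end{proof}

\appendix
\section{Proof of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{dual}]
An optimal coupling of $\nu$ and $\nu'$ is concentrated on the pairs $(x,y)$ with $y\in\partial\varphi(x)$, for a proper lower semicontinuous convex function $\varphi$ (see \cite[Th.~5.10]{Vil}). The Moreau envelope $Q(z)=\inf_x\{\varphi(x)+|z-x|^2/2\}$ is convex with $1$-Lipschitz gradient, and $\nabla Q(x+y)=y$ for such pairs.

Let $\psi(z)=|z|^2-Q(2z)$. Then $-2\le\nabla^2\psi\le2$ and $\nabla\psi(\frac{x+y}2)=x-y$. Taylor's formula at the midpoint gives
$$
\psi(x)-\psi(y)\ge|x-y|^2-2\Big|\frac{x-y}2\Big|^2=\frac{|x-y|^2}2,\qquad|\nabla\psi(x)|\le2|x-y| .
$$
We integrate these bounds against the coupling. In the invariant case, averaging $\psi$ over the group preserves all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{resolvent}]
Let $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$ and $g=\int_0^\infty e^{-at}e^{t\mathcal L}w\,dt$, so that $ag-\mathcal Lg=w$. Since $\Psi$ is convex, two diffusions driven by the same Brownian motion do not move apart. Hence $e^{t\mathcal L}w$ is $L$-Lipschitz and $g$ is $(L/a)$-Lipschitz.

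Since $w$ is centered, the Poincar\'e inequality gives $\|g\|_\pi\le\|w\|_\pi$. By \eqref{ov}, $W_2(\nu,\pi)\le\sqrt{I(\nu|\pi)}$. Using \eqref{lip} for $g$ and then for $w$, we get
$$
\|g\|_\nu\le\|w\|_\pi+b\le\|w\|_\nu+2b .
$$
For $v\in H^1(\pi)$ we have $fv\in H^1(\pi)$. Testing the equation for $g$ against $fv$ gives
$$
\int v\cdot w\,d\nu=a\int v\cdot g\,d\nu+\int\nabla v:\nabla g\,d\nu+\int v\cdot(\nabla g\,\nabla\log f)\,d\nu .
$$
The operator norm of $\nabla g$ is at most $L/a$, so the last term is at most $b\|v\|_\nu$ in absolute value. The choice $v=g$ yields
$$
\|\nabla g\|_\nu^2\le\|g\|_\nu\big(\|w\|_\nu+b\big)\le\big(\|w\|_\nu+2b\big)^2 .
$$
The choice $v=u$ then gives the lemma.
\end{proof}

\end{document}
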